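# Beyond Crossing Distance: A Quasi-Polynomial Algorithm for Optimal Stable Matchings with Few Independent Twists

Claude

*Autonomous unpublished manuscript*

## Abstract

A minimum-cost stable matching can be found in polynomial time in the Stable Marriage Problem (SM), while the same task is NP-hard in the Stable Roommates Problem (SR). Cheng and Rosenbaum recently solved it for SR instances whose rotation poset differs from that of an SM instance in only a few edges.

We show that an SR instance need not be close to an SM instance in this sense. It is enough that few of its obstructions to being one are mutually independent. We call the largest number of independent obstructions the *twist number*. For polynomially bounded integer costs, including egalitarian costs, we find an optimal stable matching in time $n^{O(k\log^6 n)}$ when the twist number is at most $k$. Under the Exponential Time Hypothesis, the exponent cannot be reduced to $o(k)$. The twist number is at most half the minimum crossing distance of Cheng and Rosenbaum, and at most the number of disjoint odd cycles in the graph of acceptable pairs. Our algorithm also solves Maximum Independent Set exactly, in quasi-polynomial time, on graphs of bounded induced odd cycle packing number.

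## 1 Introduction

The Stable Marriage Problem (SM) and the Stable Roommates Problem (SR) both go back to Gale and Shapley [15]. Agents rank their possible partners, and a matching is *stable* if no two agents would both leave their partners for each other. In SM the agents form two sides and a stable matching always exists. In SR any two agents may be paired. A stable matching may then fail to exist, and Irving [21] showed how to decide efficiently whether one does. We consider only *solvable* instances, those that have one.

In the *optimal stable matching* problem, agent $a$ incurs a cost $C(a,b)$ when matched to $b$, and we want a stable matching of least total cost. If $C(a,b)$ is the rank of $b$ on the list of $a$, such a matching is *egalitarian*. Irving, Leather and Gusfield [22] solved the problem for SM with one minimum cut computation. Feder [11] proved that for SR even the egalitarian case is NP-hard.

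What causes this difference? The stable matchings of an SR instance correspond to the complete closed subsets of a *mirror poset*, whose elements are rotations and come in dual pairs $\rho,\bar\rho$ [6, 19]. The instance behaves like an SM instance when this poset splits into two unconnected halves that are mirror images of each other. Cheng and Rosenbaum [7] defined the *minimum crossing distance* as the least number of Hasse diagram edges between a complete closed subset and its complement. They found an optimal stable matching in time $2^{O(k)}n^{O(1)}$ when this distance is $k$, and they asked how their parameter relates to the structure of the preferences.

**Our Contributions.** The only obstruction to splitting a mirror poset is a path of comparabilities from a rotation to its dual. We call such a path, together with its mirror image, a *twist*. Two twists are *independent* if no rotation of one is equal or comparable to a rotation of the other. The *twist number* $\tau(I)$ of an instance $I$ is the largest number of pairwise independent twists.

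Proposition 3.3 shows that $\tau(I)$ is at most half the minimum crossing distance, and that the two vanish together. There is no bound in the other direction: an instance of twist number $1$ can have minimum crossing distance $\Omega(n^2)$. The twist number is also controlled by the market itself. By Theorem 3.5, it is at most the largest number of vertex-disjoint odd cycles in the graph of acceptable pairs, or in the graph left by the first phase of Irving's algorithm.

**Our algorithm.** In SM, a maximum flow certifies optimality. In SR, flows can stop far short of the optimum. We let the flow leave *excess* on rotations. Excess does no harm on a rotation that an optimal solution $S^*$ avoids, so we need to locate such rotations, and we can tolerate a small rate of error.

Given a weighted family of twists, we guess a segment of one of them that lies in $S^*$ and conflicts with a noticeable fraction of the family. Each twist in that fraction then has a rotation known to be outside $S^*$. When no such segment is left, we learn something else. The bound on $\tau(I)$ forces most remaining twists to contain many disjoint segments with many conflicts. If one of these segments starts in $S^*$, it must leave $S^*$, and this can happen only rarely. So the starting points of the segments are good places for excess.

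One round of this kind gives only an approximation. The main step of the proof shows that, because $S^*$ is optimal, old excess can always be moved to more reliable places. This lets us halve the error repeatedly until it disappears.

**Theorem 1.1.** *Let $I$ be a solvable SR instance with $2n$ agents and twist number at most $k$, where $k\ge1$. Suppose the costs are integers of absolute value at most $W$, where $W\ge 1$. An optimal stable matching of $I$ can be found deterministically in time*
$$2^{O(k\,\log^6 n\,\log (nW))}.$$
*The algorithm does not need to know $k$. In particular, an egalitarian stable matching can be found in time $n^{O(k\log^6 n)}$.*

Thus, unless every problem in NP has a quasi-polynomial algorithm, the egalitarian problem is not NP-hard on instances of polylogarithmic twist number. Theorem 6.1 shows that a linear dependence of the exponent on $k$ is needed under the Exponential Time Hypothesis (ETH). The theorem has a consequence that can be stated without rotations.

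**Corollary 1.2.** *The same bounds hold for SR with incomplete lists whenever the graph of mutually acceptable pairs has at most $k$ vertex-disjoint odd cycles.*

A graph without two disjoint odd cycles may need arbitrarily many vertex deletions to become bipartite [25]. So Corollary 1.2 cannot be obtained by guessing the partners of a few exceptional agents.

Our algorithm works for every mirror poset, which gives a result outside matching theory. The *induced odd cycle packing number* $\operatorname{iocp}(G)$ of a graph $G$ is the largest number of disjoint odd cycles with no edges between them.

**Corollary 1.3.** *Let $k\ge1$. A maximum independent set of an $n$-vertex graph $G$ with $\operatorname{iocp}(G)\le k$ can be found in time $n^{O(k\log^6 n)}$. The same holds with polynomially bounded integer weights.*

Theorem 1.1 has two limitations. It is not a polynomial bound, so the algorithm of [7] remains faster when the crossing distance is small. It also gives nothing for exponentially large costs, such as those that encode rank-maximal matchings. For arbitrary nonnegative costs we obtain an approximation scheme whose exponent depends only logarithmically on the accuracy (Corollary 6.4).

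Section 2 reviews SR, and Section 3 studies the twist number. Section 4 develops flows with excess, and Section 5 describes the guessing step. Section 6 gives the lower bound and then the algorithm.

**Further Related Work.** Chen, Ding, Hu and Zang [5] solved the optimal stable matching problem when the phase-1 graph is bipartite. Chen, Hermelin, Sorge and Yedidsion [4] showed that the egalitarian problem is fixed-parameter tractable in the egalitarian cost. For general instances, 2-approximations of the egalitarian cost are known [11, 26].

Fiorini, Joret, Weltge and Yuditsky [13] used graph minor theory to solve Maximum Weight Independent Set in polynomial time on graphs with boundedly many *disjoint* odd cycles; see [14] for a recent related result. Their theorem on integer programs applies to SR when the Hasse diagram has boundedly many disjoint twists. That does not give Corollary 1.2, because many disjoint twists can involve the same agent.

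The induced odd cycle packing number comes from the work of Bonamy et al. [2], which gives an exact $2^{\tilde O(n^{2/3})}$-time algorithm when it equals $1$. Dvořák and Pekárek [10] gave a quasi-polynomial approximation scheme when it is bounded. We know of no earlier exact quasi-polynomial algorithm for this class, even for $k=1$. Such algorithms are known when one excludes many pairwise non-adjacent cycles of either parity [3], or many pairwise non-adjacent models of a planar graph [8]. Unlike ours, those classes do not contain all bipartite graphs.

We use several older ideas. Our certificates extend the roof duality of Hammer, Hansen and Simeone [20] by allowing excess. Lemma 4.4 is region growing [16], as applied to 2-CNF formulas by Klein, Plotkin, Rao and Tardos [23]. The independent set in Lemma 4.5 is found as in [1, 24]. Branching on a choice that affects a large fraction of a family is a familiar source of quasi-polynomial algorithms [12, 17].

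## 2 SR and the Optimal Stable Matching Problem

A *mirror poset* is a finite poset $P$ whose elements are partitioned into dual pairs $\{a,\bar a\}$, so that $a$ and $\bar a$ are incomparable, and $a\le b$ if and only if $\bar b\le\bar a$. For $U\subseteq P$, let $\bar U=\{\bar a:a\in U\}$. The set $U$ is *closed* if it contains all predecessors of its elements. It is *partially complete* if $U\cap\bar U=\emptyset$, and *complete* if also $U\cup\bar U=P$. We call a complete closed subset a *solution*. Every partially complete closed subset is contained in a solution [6, Lemma 3].

**Lemma 2.1.** *In a mirror poset, $a\le b$ if and only if every solution containing $b$ contains $a$.*

*Proof.* The forward direction holds because solutions are closed. Suppose $a\not\le b$, and let $U$ consist of all $u$ with $u\le b$ or $u\le\bar a$. No element $v$ lies above both $u$ and $\bar u$, since this would give $\bar v\le u\le v$. Also, $u\le b$ and $\bar u\le\bar a$ would give $a\le u\le b$. So $U$ is partially complete and closed. A solution containing $U$ contains $b$ but not $a$. ∎

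Let $I$ be a solvable SR instance with $2n$ agents and complete strict preference lists. Incomplete lists are treated in Remark A.1. The cost of a matching $\mu$ is $C(\mu)=\sum_a C(a,\mu(a))$. We do not assume that costs agree with preferences. A *stable pair* is a pair that occurs in some stable matching.

A *rotation* is a cyclic sequence $\rho=(x_0,y_0),\dots,(x_{t-1},y_{t-1})$ that can be eliminated in the second phase of Irving's algorithm. In it, each $x_i$ prefers $y_i$ to $y_{i+1}$. It is *non-singular* if its dual $\bar\rho=(y_1,x_0),\dots,(y_0,x_{t-1})$ is also a rotation. We write $X(\rho)=\{x_0,\dots,x_{t-1}\}$, so that $X(\bar\rho)=\{y_0,\dots,y_{t-1}\}$. We use the following known facts.

**Theorem 2.2** ([19, Chapter 4], [7, Section 3]). *The non-singular rotations of $I$ form a mirror poset $\mathcal R'(I)$ with $O(n^2)$ elements, computable in polynomial time, with the following properties.*

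1. *There is a bijection $\mu\mapsto S_\mu$ from stable matchings to solutions, computable in polynomial time in both directions. Irving's algorithm reaches $\mu$ by eliminating the singular rotations and those in $S_\mu$.*
2. *The pairs $\{x_i,y_i\}$ and $\{x_i,y_{i+1}\}$ of a non-singular rotation are stable. Every stable pair that is absent from some stable matching arises this way.*
3. *If $S_{\mu'}\setminus S_\mu=\{\rho\}$, then $\mu'$ is obtained from $\mu$ by replacing the pairs $\{x_i,y_i\}$ of $\rho$ with the pairs $\{x_i,y_{i+1}\}$.*
4. *Let $C(\rho)$ be the decrease in cost caused by this replacement. For all stable matchings $\mu,\eta$, we have $C(\mu)=C(\eta)-\sum_{\rho\in S_\mu\setminus S_\eta}C(\rho)$.*

**Lemma 2.3.** *Let $(x_i,y_i)$ belong to a non-singular rotation $\rho$. Then $\rho\in S_\mu$ if and only if $x_i$ prefers $y_i$ to $\mu(x_i)$. Consequently, if $X(\rho)\cap X(\sigma)\neq\emptyset$, then $\rho$ and $\sigma$ are equal or comparable.*

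*Proof.* Eliminating $\rho$ makes $y_{i+1}$ the first entry on the list of $x_i$, and eliminating $\bar\rho$ makes $y_i$ the last entry [19, Lemma 4.2.7]. Lists only shrink, and exactly one of the two rotations is in $S_\mu$. This proves the first statement. If an agent lies in both $X(\rho)$ and $X(\sigma)$, then one of the conditions $\rho\in S_\mu$ and $\sigma\in S_\mu$ implies the other. Now apply Lemma 2.1. ∎

## 3 Twists in a Mirror Poset

A *path* in a poset is a sequence of distinct elements in which consecutive elements are comparable. A single element is a path.

**Definition 3.1.** A *twist* of a mirror poset $P$ is a set $T\subseteq P$ with $T=\bar T$ that contains a path from some element to its dual. Two sets are *independent* if no element of one is equal or comparable to an element of the other. The *twist number* $\tau(P)$ is the largest number of pairwise independent twists. We write $\tau(I)=\tau(\mathcal R'(I))$.

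**Lemma 3.2.** *There are $\tau(P)$ pairwise independent twists, each containing a path from an element to its dual that uses only edges of the Hasse diagram.*

*Proof.* Take $\tau(P)$ independent twists, and add to each one all elements that lie between two of its members. The enlarged sets are closed under duality and contain the required paths. Suppose $b\le b'$ for elements of two different enlarged sets. Then an original member of the first lies below an original member of the second, a contradiction. ∎

Let $\operatorname{MCO}(P)$ denote the minimum crossing distance. It is the minimum, over solutions $S$, of the number of Hasse diagram edges with exactly one end in $S$.

**Proposition 3.3.** *We have $\tau(P)\le\operatorname{MCO}(P)/2$. Moreover, $\tau(P)=0$ if and only if $\operatorname{MCO}(P)=0$.*

*Proof.* Fix a solution $S$. Each path from Lemma 3.2 has exactly one end in $S$, so it contains a crossing edge. The mirror image of that edge is a second crossing edge in the same twist. This proves the inequality. If $\tau(P)=0$, duality pairs up the connected components of the Hasse diagram. Choosing one component from each pair gives a solution with no crossing edges. ∎

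A graph $\Gamma$ on the agents is a *market graph* for $I$ if, for every non-edge $\{a,b\}$, one of the two agents prefers all of its stable partners to the other. In particular, every stable pair is an edge. The pairs that survive phase 1 of Irving's algorithm form a market graph. Indeed, all stable pairs survive, and a pair is deleted only when one member prefers the last entry of its reduced list to the other member.

**Lemma 3.4.** *Let $\Gamma$ be a market graph for $I$. If $\rho$ covers $\bar\sigma$ in $\mathcal R'(I)$, then $\Gamma$ has an edge between $X(\rho)$ and $X(\sigma)$.*

*Proof.* See Appendix A. ∎

**Theorem 3.5.** *Every market graph $\Gamma$ for $I$ contains $\tau(I)$ vertex-disjoint odd cycles.*

*Proof.* Take the twists $T_1,\dots,T_{\tau(I)}$ of Lemma 3.2, and let $A_j=\bigcup_{\rho\in T_j}X(\rho)$. These sets of agents are disjoint by Lemma 2.3. We show that no $\Gamma[A_j]$ is bipartite.

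Suppose $\Gamma[A_j]$ is properly 2-colored. By Theorem 2.2(2), for each $\rho\in T_j$ all agents in $X(\rho)$ have the same color $\chi(\rho)$, and $\chi(\bar\rho)\ne\chi(\rho)$. If $\rho$ covers $\bar\sigma$ and both lie in $T_j$, then Lemma 3.4 gives $\chi(\rho)\neq\chi(\sigma)$, so $\chi(\rho)=\chi(\bar\sigma)$. Hence $\chi$ is constant along a path from a rotation to its dual, a contradiction. ∎

For a graph $G$, let $P_G$ be the mirror poset with elements $v,\bar v$ for each vertex $v$, and relations $\bar u<v$ and $\bar v<u$ for each edge $uv$.

**Proposition 3.6.** *The map $S\mapsto S\cap V(G)$ is a bijection from the solutions of $P_G$ to the independent sets of $G$, and $\tau(P_G)=\operatorname{iocp}(G)$.*

*Proof.* The first statement is immediate. For $A\subseteq V(G)$, the set $A\cup\bar A$ is a twist exactly when $G[A]$ has a closed walk of odd length. Two such sets are independent exactly when their vertex sets are disjoint and non-adjacent. ∎

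For example, $P_{K_t}$ has twist number $1$ and minimum crossing distance $(t-1)(t-2)$ for $t\ge3$. Section 6.1 realizes it with $4t$ agents.

## 4 Certificates and Loops

Fix a nonempty mirror poset $P$ with integer weights $w$. We want a solution $S$ minimizing $f(S)=\sum_{a\in S}w(a)$.

Form $\hat P$ by adding a least element $\hat0$ and a greatest element $\hat1$, dual to each other and of weight zero. Duality still reverses the order, and we keep the terminology of Section 2. The solutions of $\hat P$ are those of $P$ with $\hat0$ added. Put
$$m=|\hat P|\ge4,\qquad h=\lceil\log_2m\rceil\ge2.$$

An *arc* is a pair $(a,b)$ with $a<b$ in $\hat P$. An arc $(a,b)$ and its mirror image $(\bar b,\bar a)$ together form a *link*. For $U\subseteq\hat P$, let $\partial U$ be the set of links that have an arc $(a,b)$ with $a\in U$ and $b\notin U$. If $S$ is a solution and $(a,b)$ is any arc of a link $e$, then
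$$[e\in\partial S]=[a\in S]-[b\in S],\tag{1}$$
where brackets denote indicators. A vector applied to a set means the sum of its entries on that set.

**Definition 4.1.** A *certificate* consists of a rational number $\gamma$, a *capacity* $c_e\ge0$ for each link and an *excess* $d_a\ge0$ for each element, such that
$$f(S)=\gamma+c(\partial S)-d(S)\quad\text{for every solution }S.\tag{2}$$

If $d=0$, then $\gamma$ is a lower bound on the optimum. It is nearly a lower bound when an optimal solution carries little excess.

A step of a path from $a$ to $b$ is an *up-step* if $a<b$ and a *down-step* otherwise. Either way, it lies on the link that joins $a$ and $b$. The following operations preserve (2).

- **Push** $\lambda$ along a path from $a$ to $b$. Subtract $\lambda$ from $d_a$ and add it to $d_b$. Subtract $\lambda$ from the capacity of the link of each up-step, and add $\lambda$ for each down-step.
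- **Create** $\lambda$ at $a$. Add $\lambda$ to $\gamma$, $d_a$ and $d_{\bar a}$.
- **Cancel** $\lambda$ at $a$. Subtract $\lambda$ from $\gamma$ and $d_a$. If $a\ne\hat0$, add $\lambda$ to the capacity of the link of $(\hat0,a)$.

For a push, this follows by summing (1) along the path. For the other two, it follows from $[a\in S]+[\bar a\in S]=1$ and $\hat0\in S$.

The next lemma is how we use optimality to control excess.

**Lemma 4.2.** *Let $(\gamma,c,d)$ be a certificate and $S^*$ an optimal solution. Every partially complete closed set $U$ satisfies $d(U)-c(\partial U)\le d(S^*)$.*

*Proof.* Let $S=U\cup(S^*\setminus\bar U)$. This set is complete. It is closed because $\bar U$ contains all successors of its elements.

Consider an arc $(a,b)$ with $a\in S$ and $b\notin S$. If $a\in U$, its link is in $\partial U$. If $b\in\bar U$, the mirror arc shows the same. Otherwise $a\in S^*$ and $b\notin S^*$. Hence $c(\partial S)\le c(\partial S^*)+c(\partial U)$. Since $d(S)\ge d(U)$, equation (2) gives
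$$0\le f(S)-f(S^*)\le c(\partial U)-d(U)+d(S^*).\qquad∎$$

For a path $Q=(q_0,\dots,q_t)$, let $n_e(Q)$ be its number of up-steps on the link $e$. The mirror path $\bar Q=(\bar q_t,\dots,\bar q_0)$ has the same numbers $n_e$. For a solution $S$, the number of steps at which $Q$ exits $S$ is
$$\operatorname{ex}_S(Q)=\sum_{e\in\partial S}n_e(Q).$$

**Definition 4.3.** A *loop* $L$ consists of a cyclic sequence of *anchors* $a_1,\dots,a_s\in\hat P$, where $s$ is odd and $s\le2h$, and a path $Q_i$ from $a_i$ to $\bar a_{i+1}$ for each $i$. Its *strands* are the paths $Q_i$ and $\bar Q_i$. Its *support* is the set of elements on its strands. We put $n_e(L)=\sum_in_e(Q_i)$, and let $n_a(L)$ count the occurrences of $a$ as an anchor.

A loop has at most $4h$ strands, and each starts at an anchor. Its support is closed under duality. Within the support, the elements $a_1,\bar a_2,a_3,\dots,a_s,\bar a_1$ are connected one after another. So a support that avoids $\hat1$ is a twist of $P$.

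A *round trip* is a pair of paths, one from some $a$ to $\bar a$ and one from $\bar a$ to $a$. Each of the two is a loop with one anchor. We use two kinds of packing. The *value* of either is the sum of its weights.

- A *round-trip packing* for $c$ gives weights $\lambda_i\ge 0$ to round trips $(Q_i,Q_i')$ so that $\sum_i\lambda_i(n_e(Q_i)+n_e(Q'_i))\le c_e$ for all $e$.
- For a vector $p\ge0$ on $\hat P$, a *loop packing* for $(c,p)$ gives weights $\lambda_i\ge0$ to loops $L_i$ so that $\sum_i\lambda_in_e(L_i)\le c_e$ for all $e$, and $\sum_i\lambda_in_a(L_i)\le p_a$ for all $a$.

Both linear programs are bounded, since every round trip has an up-step and every loop has an anchor. Their duals assign a length $\ell_e\ge0$ to each link. Give an up-step on $e$ length $\ell_e$ and every down-step length $0$. The resulting directed distance satisfies $\operatorname{dist}(a,b)=\operatorname{dist}(\bar b,\bar a)$. The first dual minimizes $\sum_e c_e\ell_e$ subject to
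$$\operatorname{dist}(a,\bar a)+\operatorname{dist}(\bar a,a)\ge1\quad\text{for all }a.\tag{3}$$
The second also has variables $z_a\ge0$. It minimizes $\sum_e c_e\ell_e+\sum_a p_az_a$ subject to
$$\sum_{i=1}^s\big(z_{a_i}+\operatorname{dist}(a_i,\bar a_{i+1})\big)\ge1\quad\text{for all odd }s\le2h\text{ and all }a_1,\dots,a_s.\tag{4}$$

Shortest-walk computations separate both systems. The ellipsoid method [18] therefore finds maximum packings in polynomial time. We always take basic solutions, which involve at most $m^2$ loops.

**Lemma 4.4.** *Let $\nu$ be the maximum value of a round-trip packing for $c$. A solution $T$ with $c(\partial T)\le12h\nu$ can be found in polynomial time.*

*Proof.* Take optimal dual lengths. Start with $T=\emptyset$ and $V=\hat P$. While $V\neq\emptyset$, use (3) to choose $a\in V$ with $\operatorname{dist}(a,\bar a)\ge1/2$, and consider the balls
$$U_t=\{b\in V:\operatorname{dist}(a,b)\le t\},\qquad0\le t<1/4.$$
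Each ball is closed within $V$. It is partially complete, since $b,\bar b\in U_t$ would give $\operatorname{dist}(a,\bar a)\le2t$. We choose one ball $U$, add it to $T$, and remove $U\cup\bar U$ from $V$.

Let $\operatorname{cut}(U)$ be the total capacity of the arcs from $U$ to $V\setminus U$. If $\nu=0$, choose $U_0$, whose cut is zero. Otherwise define
$$\operatorname{vol}(U)=\frac\nu m+\sum c_e\ell_e,\qquad \phi(t)=\frac\nu m+\sum c_e\min\{\ell_e,\,t-\operatorname{dist}(a,b)\}.$$
Both sums run over arcs $(b,b')$ inside $V$, with $e$ the link of the arc. The first is restricted to $b\in U$ and the second to $b\in U_t$.

The function $\phi$ is continuous and piecewise linear, and its right derivative is at least $\operatorname{cut}(U_t)$. Also $\nu/m\le\phi(t)\le\operatorname{vol}(U_t)\le2\nu+\nu/m$. So $\ln\phi$ grows by at most $\ln(2m+1)$, and some ball satisfies
$$\operatorname{cut}(U)\le4\ln(2m+1)\operatorname{vol}(U).$$
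Among the at most $m$ distinct balls, choose one with the least ratio of cut to volume. There are at most $m/2$ rounds, and each arc contributes to the volume of at most one chosen ball. The chosen cuts therefore sum to at most $10\ln(2m+1)\nu\le12h\nu$.

The final set $T$ is complete. Suppose $b<b'$ with $b'\in T$ and $b\notin T$. Then $\bar b\in T$. Passing to the mirror arc if necessary, assume $b'$ entered $T$ no later than $\bar b$. At that time $b$ was in $V$, so it entered $T$ too, a contradiction. Thus $T$ is closed.

Similarly, every link of $\partial T$ has an arc $(b,b')$ such that $b$ entered $T$ no later than $\bar b'$. That arc was counted in the cut of the ball containing $b$. ∎

**Lemma 4.5.** *Let $\nu$ be the maximum value of a loop packing for $(c,p)$. There is a partially complete closed set $U$ with*
$$p(U)-c(\partial U)\ge p(\hat P)/4-17h\nu.$$

*Proof.* Take an optimal dual solution, and let $B=\{a:z_a<1/(4h)\}$. Then $p(B)\ge p(\hat P)-4h\nu$. Form a graph $H$ on $B$ by joining $a$ and $a'$, possibly equal, when $\operatorname{dist}(a,\bar a')<1/(4h)$. This relation is symmetric. By (4), $H$ has no closed walk of odd length at most $2h$.

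We first find an independent set $A$ of $H$ with $p(A)\ge p(B)/4$. Choose a vertex of largest weight, and let $B_j$ be its ball of radius $j$ in $H$. Since $2^h\ge m$, some $j\le h-1$ has $p(B_{j+1})\le2p(B_j)$. No edge lies within a distance layer of $B_j$, as it would give an odd closed walk of length at most $2j+1$. Add to $A$ the even layers of $B_j$ or the odd layers, whichever weigh more. They carry at least a quarter of $p(B_{j+1})$. Delete $B_{j+1}$ and repeat in the remaining graph.

Now let $U=\{b:\operatorname{dist}(A,b)\le t\}$, with $t$ uniform in $[0,1/(8h))$. This set is closed and contains $A$. If it contained both $b$ and $\bar b$, some $a,a'\in A$ would satisfy $\operatorname{dist}(a,\bar a')<1/(4h)$. This is impossible, so $U$ is partially complete.

An arc of a link $e$ leaves $U$ with probability at most $8h\ell_e$. Hence $c(\partial U)\le16h\nu$ for some $t$, while $p(U)\ge p(\hat P)/4-h\nu$. ∎

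## 5 Marking Loops

This section contains the only branching in the algorithm and the only use of the twist number.

Fix integers $k,r\ge1$. A *marking* of a family of loops declares some of the loops *marked*. For each marked loop it chooses one strand and $r$ positions on that strand, called *marks*. Positions may repeat. The marking is *sound* for a solution $S$ if, on every chosen strand $Q$, at most $\operatorname{ex}_S(Q)$ marks lie in $S$, counted with multiplicity.

**Lemma 5.1.** *Given at most $m^2$ loops with positive weights of total $\lambda$, one can list $m^{O(khr)}$ markings, in time $m^{O(khr)}$ times a polynomial in the input size, so that:*

1. *for every solution $S$, some marking in the list is sound for $S$;*
2. *if $\tau(P)\le k$, then in every listed marking the unmarked loops have total weight less than $\lambda/4$.*

*Proof.* Say that $b$ *excludes* $u$ if $\bar u\le b$. In that case no solution contains both. A *segment* is a consecutive part of a strand of a given loop. A segment *hits* a loop if one of its elements excludes an element of that loop's support. Put $\delta=1/(32khr)$.

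We maintain a set $Z$, initially $\{\hat1\}$. A loop is *live* if its support avoids $Z$. A segment is *heavy* if the live loops it hits have total weight at least $\delta\lambda$. At each step we branch over the following options:

- stop; or
- choose a heavy segment and add to $Z$ everything that its elements exclude.

The second option lowers the live weight by at least $\delta\lambda$, so it is taken at most $1/\delta$ times. There are $m^{O(1)}$ segments, and hence $m^{O(khr)}$ branches. When a branch stops, it produces a marking as follows.

**Case 1: $L$ is not live.** Choose a strand of $L$ containing an element of $Z$, and mark that element $r$ times.

For a live loop $L$, let $M(L)$ be the total weight of live loops whose supports are not independent of the support of $L$. This includes $L$ itself.

**Case 2: $L$ is live and $M(L)\ge\lambda/(4k)$.** Consider a loop counted by $M(L)$. Since supports are closed under duality, it has a support element $b'$ with $b'\le b$ for some $b$ in the support of $L$. Then $b$ excludes $\bar b'$, so some strand of $L$ hits that loop. Hence one strand $Q$ of $L$ hits live weight at least $\lambda/(16kh)=2r\delta\lambda$. Choose this strand.

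If a single element of $Q$ is a heavy segment, mark it $r$ times. Otherwise, repeatedly cut off the shortest heavy initial segment of what remains of $Q$. Each piece hits live weight less than $2\delta\lambda$, and the final remainder hits less than $\delta\lambda$. If there are $q$ pieces, then $2q+1>2r$, so $q\ge r$. Mark the first elements of $r$ of the pieces.

**Case 3: $L$ is live and $M(L)<\lambda/(4k)$.** Leave $L$ unmarked.

To prove (1), follow a branch that chooses a heavy segment contained in $S$ whenever one exists, and stops otherwise. On this branch $Z\cap S=\emptyset$, and at the end no heavy segment is contained in $S$. So every element marked $r$ times by the rules above lies outside $S$. In the remaining case, a marked piece whose first element is in $S$ must contain a step that exits $S$. The pieces are disjoint, so the marking is sound.

To prove (2), take a maximal family of unmarked loops with pairwise independent supports. These supports avoid $\hat1$, so they are twists of $P$, and there are at most $k$ of them. Every unmarked loop is counted in $M(L)$ for some $L$ in the family. The unmarked weight is therefore less than $k\cdot\lambda/(4k)$. ∎

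To *spread* a marked loop of weight $\lambda_i$, push $\lambda_i/r$ along its chosen strand from the first element to each of the $r$ marks. This takes $\lambda_i$ units of excess from an anchor and delivers them to the marks.

**Lemma 5.2.** *Suppose $\sum_i\lambda_in_e(L_i)\le c_e$ for all links $e$. Spreading any set of marked loops keeps the capacities nonnegative. If the marking is sound for $S$, the excess delivered to elements of $S$ is at most $c(\partial S)/r$, where $c$ denotes the capacities before spreading.*

*Proof.* Spreading $L_i$ lowers $c_e$ by at most $\lambda_in_e(L_i)$. If $Q_i$ is its chosen strand, the total excess delivered to $S$ is at most
$$\sum_i\frac{\lambda_i}r\operatorname{ex}_S(Q_i)\le\frac1r\sum_{e\in\partial S}\sum_i\lambda_in_e(L_i)\le\frac{c(\partial S)}r.\qquad∎$$

## 6 Optimal Stable Matchings and the Twist Number

We first show that the twist number has to appear in the exponent of $n$. We then give the algorithm.

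### 6.1 Hardness

**Theorem 6.1.** *The egalitarian stable matching problem is W[1]-hard when parameterized by an upper bound $k$ on the twist number. Unless ETH fails, it has no algorithm with running time $F(k)\,n^{o(k)}$ for any computable function $F$.*

*Proof.* We use a version of Feder's construction [11]. Given a graph $G$ with at least two vertices, create four agents for each vertex $v$. Their lists begin as follows and are completed arbitrarily:
$$\begin{array}{ll}
p_v:\ r_v,\ (p_u:u\in N(v)),\ s_v\qquad & r_v:\ q_v,\ (D_v),\ p_v\\
q_v:\ s_v,\ r_v & s_v:\ p_v,\ q_v.
\end{array}$$
Here $D_v$ consists of $\deg(v)+1$ agents from $\{q_u,s_u:u\ne v\}$.

Each agent is the first choice of the last agent displayed on its list. So in a stable matching, every agent has a displayed partner. It follows that each vertex $v$ contributes either $\{p_vr_v,q_vs_v\}$ or $\{p_vs_v,q_vr_v\}$. Such a matching is stable exactly when the vertices of the second kind form an independent set. The second option has rank sum one less than the first. Thus egalitarian stable matchings correspond to maximum independent sets.

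By Theorem 2.2(2), the non-singular rotations are $\rho_v=(p_v,r_v),(q_v,s_v)$ and their duals. By Lemma 2.3, $\rho_v\in S_\mu$ exactly when $v$ is of the second kind. Lemma 2.1 now shows that the mirror poset is isomorphic to $P_G$.

If $V(G)$ is partitioned into $k$ cliques, then $\tau(P_G)=\operatorname{iocp}(G)\le k$. Deciding whether such a graph has an independent set of size $k$ is W[1]-hard, and under ETH it has no $F(k)|V(G)|^{o(k)}$-time algorithm [9, Chapters 13 and 14]. ∎

### 6.2 A Quasi-Polynomial Algorithm

Return to the setting of Section 4. Assume $\tau(P)\le k$, and fix
$$r=2^{18}h^2.$$
A certificate is *$R$-accurate* for a solution $S$ if $c(\partial S)\le R$ and $d(S)\le R$. The following *phase* takes a certificate and a number $R>0$.

**Step 1 (move old excess).** Set $p_a=d_a$ if $d_a\le R$, and $p_a=0$ otherwise. While $p(\hat P)>16R$, do the following.

- Compute a maximum loop packing for $(c,p)$. If its value is less than $p(\hat P)/(136h)$, discard the branch.
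- Branch over the markings from Lemma 5.1, and spread every marked loop.
- Deduct the excess taken from the anchors from $p$ as well as from $d$. The excess delivered to the marks is added to $d$ only.

**Step 2 (cancel the remainder).** Cancel $p_a$ at every element $a$.

**Step 3 (raise $\gamma$).** Repeat the following.

- Compute a maximum round-trip packing for $c$, and record the solution $T$ from Lemma 4.4. If $c(\partial T)\le R/4$, end the phase.
- Otherwise, regard each round trip of weight $\lambda_i$ as two loops of weight $\lambda_i$, and branch over the markings of these loops.
- For each round trip with both loops marked, create $\lambda_i$ at one of its anchors and spread both loops.

Discard the branch if Step 3 updates the certificate $2000h$ times.

The packing constraints and Lemma 5.2 show that $(\gamma,c,d)$ remains a certificate on every branch, and that $0\le p\le d$ throughout Step 1. By Lemma 5.1(2), each iteration of Step 1 multiplies $p(\hat P)$ by at most $1-1/(182h)$. Initially $p(\hat P)\le mR$, and $130/182>\ln2$. So Step 1 has at most $130h^2$ iterations.

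**Lemma 6.2.** *Let $S^*$ be an optimal solution, and suppose a phase starts from a certificate that is $R$-accurate for $S^*$. Then some branch ends with a certificate that is $(R/2)$-accurate for $S^*$, and records a solution $T$ with $f(T)\le f(S^*)+R/2$.*

*Proof.* Follow a branch on which every marking is sound for $S^*$.

*Claim 1.* The branch is not discarded in Step 1. After Step 2, $d(S^*)\le R/8$ and $c(\partial S^*)\le18R$.

*Proof of Claim 1.* Let $q=d-p$. An element with $d_a>R$ cannot lie in $S^*$, so initially $q(S^*)=0$. We show by induction that $q(S^*)\le2jR/r$ after $j$ iterations. Since $j\le130h^2$, this bound is at most $R/8$.

Assume the bound holds after $j$ iterations. The vector $p$ only decreases, so $d(S^*)$ exceeds its initial value by at most $R/8$. Step 1 does not change $\gamma$, so by (2) the same holds for $c(\partial S^*)$. Both are therefore at most $2R$.

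Suppose another iteration begins, and let $\nu$ be the value of its packing. Lemmas 4.5 and 4.2, together with $p\le d$, give
$$\frac{p(\hat P)}4-17h\nu\le d(S^*)\le2R<\frac{p(\hat P)}8.$$
Hence $\nu>p(\hat P)/(136h)$, and the branch is not discarded. By Lemma 5.2, the iteration adds at most $2R/r$ to $q(S^*)$. This completes the induction.

Step 2 replaces $d$ by $q$ and adds total capacity at most $p(\hat P)\le16R$. The claim follows.

*Claim 2.* The branch is not discarded in Step 3, and $d(S^*)\le R/4$ throughout that step.

*Proof of Claim 2.* Let $D=f(S^*)-\gamma=c(\partial S^*)-d(S^*)$. At the start of Step 3 we have $D\le18R$, and $D$ never increases during the step.

We show by induction that $d(S^*)\le R/8+19jR/r$ after $j\le2000h$ updates. Since $h\ge2$, this bound is at most $R/4$. It therefore implies $c(\partial S^*)=D+d(S^*)\le19R$. All excess created in the next update is spread, so Lemma 5.2 shows that $d(S^*)$ grows by at most $19R/r$. This completes the induction. In particular, $D\ge-R/4$ throughout.

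An update happens only when $c(\partial T)>R/4$. By Lemma 4.4, the packing then has value $\nu>R/(48h)$. Its loops have total weight $2\nu$, and the unmarked ones weigh less than $\nu/2$. So the round trips with both loops marked weigh more than $\nu/2$, and $\gamma$ rises by more than $R/(96h)$. After $2000h$ updates, $D$ would have fallen by more than $20R$. This is impossible, and the claim follows.

When the phase ends, the last recorded solution satisfies
$$f(S^*)\le f(T)\le\gamma+c(\partial T)\le\gamma+R/4.$$
Hence $c(\partial S^*)=f(S^*)-\gamma+d(S^*)\le R/2$, and the certificate is $(R/2)$-accurate. Finally, $\gamma\le f(S^*)+d(S^*)$ gives $f(T)\le f(S^*)+R/2$. ∎

**Theorem 6.3.** *Let $P$ be a mirror poset with $m-2$ elements and $\tau(P)\le k$, where $k\ge1$. For integer weights of absolute value at most $W$, where $W\ge1$, a minimum-weight solution can be found in time $2^{O(k\log^6m\,\log(mW))}$, without knowing $k$.*

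*Proof.* We start with a certificate in which $d=0$. Name each dual pair of $P$ so that $w(a)\ge w(\bar a)$. The pair contributes $w(\bar a)$ to $\gamma$, and gives the link of $(a,\hat1)$ capacity $w(a)-w(\bar a)$. All other capacities are zero. By (1), this is a certificate, and it is $mW$-accurate for every solution.

Let $R_0$ be the least power of two that is at least $mW$. On every branch, run phases with $R=R_0,R_0/2,\dots,1$. Return the best solution recorded. By Lemma 6.2, some branch records a solution within $1/2$ of the optimum. Since the weights are integers, that solution is optimal.

There are $O(\log(mW))$ phases. Each applies Lemma 5.1 $O(h^2)$ times, and each application creates $m^{O(khr)}=2^{O(kh^4)}$ branches. This gives $2^{O(kh^6\log(mW))}$ branches in all.

The numbers on each branch have polynomial length. Indeed, packings are basic solutions of systems with at most $m^2$ constraints and integer coefficients of size $O(h)$. So an update multiplies a common denominator by at most $2^{m^{O(1)}}$, and increases magnitudes by at most a polynomial factor.

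The assumption $\tau(P)\le k$ was used only through the conclusion of Lemma 5.1(2), which can be checked for each marking. If $k$ is unknown, try $k=1,2,\dots$, moving to the next value whenever some marking fails this check. A run with no failure is correct, and no failure occurs once $k\ge\tau(P)$. ∎

We can now prove the results stated in the introduction.

*Proof of Theorem 1.1.* Compute $\mathcal R'(I)$ and one stable matching $\eta$. If the poset is empty, return $\eta$. Otherwise set $w(\rho)=0$ for $\rho\in S_\eta$, and $w(\rho)=-C(\rho)$ for all other rotations. By Theorem 2.2(4), minimum-weight solutions correspond to optimal stable matchings. The poset has $O(n^2)$ elements, and the weights have absolute value $O(nW)$. Apply Theorem 6.3. ∎

Corollary 1.2 follows from Theorem 1.1, Theorem 3.5 and Remark A.1. Corollary 1.3 follows by applying Theorem 6.3 to the poset $P_G$ of Proposition 3.6, with $w(v)$ equal to minus the weight of $v$ and $w(\bar v)=0$.

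**Corollary 6.4.** *Let $\tau(I)\le k$ with $k\ge1$, let the costs be nonnegative rationals, and let $0<\varepsilon\le1$. A stable matching of cost at most $1+\varepsilon$ times the optimum can be found in time $2^{O(k\log^6n\,\log(n/\varepsilon))}$ times a polynomial in the input size.*

*Proof.* Let the cost of a pair be $g(ab)=C(a,b)+C(b,a)$. Try each possible value $B$ of the largest pair cost in an optimal stable matching, and return the best matching found. For $B=0$, minimize the number of pairs of positive cost. For $B>0$, apply Theorem 1.1 to the pair costs
$$g'(ab)=\min\{\lfloor n\,g(ab)/(\varepsilon B)\rfloor,\ \lceil n^2/\varepsilon\rceil+1\}.$$
For the correct $B$, the true optimum has $g'$-cost at most $n^2/\varepsilon$. So the matching returned uses no pair at the cap. Rounding loses at most $\varepsilon B/n$ on each of its $n$ pairs, and $B$ is at most the optimum. ∎

## 7 Conclusion

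For polynomially bounded costs, an optimal stable matching can be found in quasi-polynomial time unless the instance has many mutually independent obstructions to being an SM instance. This holds even when the instance is very far from SM in crossing distance. We close with three questions.

*Polynomial time.* Can an egalitarian stable matching be found in polynomial time for each fixed twist number? Theorem 6.1 rules out fixed-parameter tractability unless FPT = W[1], but it allows a running time of $n^{O(k)}$.

*Large costs in nearly two-sided markets.* When the graph of acceptable pairs has no two disjoint odd cycles, can rank-maximal and generous stable matchings be found in quasi-polynomial time?

*Other objectives.* Our certificates rely on the cost being linear in the rotations. Does a small twist number also help with nonlinear objectives that are tractable in SM?

## References

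[1] R. Bar-Yehuda and S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. *Annals of Discrete Mathematics* 25, 1985.

[2] M. Bonamy, É. Bonnet, N. Bousquet, P. Charbit, P. Giannopoulos, E. J. Kim, P. Rzążewski, F. Sikora and S. Thomassé. EPTAS and subexponential algorithm for maximum clique on disk and unit ball graphs. *Journal of the ACM* 68(2), 2021.

[3] M. Bonamy, É. Bonnet, H. Déprés, L. Esperet, C. Geniet, C. Hilaire, S. Thomassé and A. Wesolek. Sparse graphs with bounded induced cycle packing number have logarithmic treewidth. *Journal of Combinatorial Theory, Series B* 167, 2024.

[4] J. Chen, D. Hermelin, M. Sorge and H. Yedidsion. How hard is it to satisfy (almost) all roommates? *ICALP*, 2018.

[5] X. Chen, G. Ding, X. Hu and W. Zang. The maximum-weight stable matching problem: duality and efficiency. *SIAM Journal on Discrete Mathematics* 26(3), 2012.

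[6] C. T. Cheng and A. Lin. Stable roommates matchings, mirror posets, median graphs, and the local/global median phenomenon in stable matchings. *SIAM Journal on Discrete Mathematics* 25(1), 2011.

[7] C. T. Cheng and W. Rosenbaum. Bridging the gap between stable marriage and stable roommates: a parameterized algorithm for optimal stable matchings. arXiv:2603.26943, 2026.

[8] M. Chudnovsky, A. Reinald and S. Thomassé. Forbidding anticomplete planar minors: induced Erdős–Pósa property and Maximum Independent Set in QP. arXiv:2607.09646, 2026.

[9] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[10] Z. Dvořák and J. Pekárek. Induced odd cycle packing number, independent sets, and chromatic number. arXiv:2001.02411, 2020.

[11] T. Feder. A new fixed point approach for stable networks and stable marriages. *Journal of Computer and System Sciences* 45(2), 1992.

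[12] T. Feder and P. Hell. Full constraint satisfaction problems. *SIAM Journal on Computing* 36(1), 2006.

[13] S. Fiorini, G. Joret, S. Weltge and Y. Yuditsky. Integer programs with bounded subdeterminants and two nonzeros per row. *Journal of the ACM* 72(1), 2025.

[14] S. Fiorini, S. Kober and C. McFarland. Odd faces as a parameter for maximum independent set in embedded graphs. arXiv:2611.21256, 2026.

[15] D. Gale and L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69(1), 1962.

[16] N. Garg, V. V. Vazirani and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM Journal on Computing* 25(2), 1996.

[17] P. Gartland and D. Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. *FOCS*, 2020.

[18] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

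[19] D. Gusfield and R. W. Irving. *The Stable Marriage Problem: Structure and Algorithms*. MIT Press, 1989.

[20] P. L. Hammer, P. Hansen and B. Simeone. Roof duality, complementation and persistency in quadratic 0–1 optimization. *Mathematical Programming* 28, 1984.

[21] R. W. Irving. An efficient algorithm for the "stable roommates" problem. *Journal of Algorithms* 6(4), 1985.

[22] R. W. Irving, P. Leather and D. Gusfield. An efficient algorithm for the "optimal" stable marriage. *Journal of the ACM* 34(3), 1987.

[23] P. N. Klein, S. A. Plotkin, S. Rao and É. Tardos. Approximation algorithms for Steiner and directed multicuts. *Journal of Algorithms* 22(2), 1997.

[24] B. Monien and E. Speckenmeyer. Ramsey numbers and an approximation algorithm for the vertex cover problem. *Acta Informatica* 22, 1985.

[25] B. Reed. Mangoes and blueberries. *Combinatorica* 19(2), 1999.

[26] C.-P. Teo and J. Sethuraman. The geometry of fractional stable matchings and its applications. *Mathematics of Operations Research* 23(4), 1998.

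## A Appendix

**Lemma 3.4.** *Let $\Gamma$ be a market graph for $I$. If $\rho$ covers $\bar\sigma$ in $\mathcal R'(I)$, then $\Gamma$ has an edge between $X(\rho)$ and $X(\sigma)$.*

*Proof.* We have $\bar\sigma<\rho$ and $\bar\rho<\sigma$. So $\rho$ and $\sigma$ are distinct and incomparable, since otherwise one of them would lie above its own dual. By Lemma 2.3,
$$X(\rho)\cap X(\sigma)=X(\bar\rho)\cap X(\bar\sigma)=\emptyset.$$
If an agent lies in $X(\rho)\cap X(\bar\sigma)$, it has a stable partner in $X(\sigma)$, and we are done. The same holds with $\rho$ and $\sigma$ exchanged. We may therefore assume that the two rotations involve disjoint sets of agents.

Let $U$ consist of the strict predecessors of $\rho$ and those of $\sigma$. It is closed and contains $\bar\rho$ and $\bar\sigma$. No element lies above both members of a dual pair. Moreover, $u<\rho$ and $\bar u<\sigma$ would give $\bar\sigma<u<\rho$, contrary to the covering assumption. Thus $U$ is partially complete, and it extends to a solution $S_\mu$.

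Replacing $\bar\rho$ by $\rho$ in $S_\mu$ gives a solution. Indeed, all strict predecessors of $\rho$ are in $S_\mu$, so by duality no strict successor of $\bar\rho$ is. Call the corresponding stable matching $\mu_\rho$, and define $\mu_\sigma$ in the same way. By Theorem 2.2(3), these matchings differ from $\mu$ on disjoint sets of agents. Let $\mu'$ be the matching that makes both changes.

If $\mu'$ were stable, Lemma 2.3 would put both $\rho$ and $\sigma$ in $S_{\mu'}$, contradicting $\bar\sigma<\rho$. So $\mu'$ has a blocking pair. Every agent outside $X(\sigma)$ does at least as well in $\mu'$ as in the stable matching $\mu_\rho$. The blocking pair therefore meets $X(\sigma)$, and by symmetry it meets $X(\rho)$. Both of its members prefer each other to one of their stable partners, so the pair is an edge of $\Gamma$. ∎

**Remark A.1 (incomplete lists).** We use two standard facts [19, Chapter 4]. All stable matchings leave the same agents unmatched. If a pair belongs to one stable matching but not to another, then its two members disagree about which of the matchings is better.

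Given a solvable instance with incomplete lists, delete the unmatched agents. Also delete every pair in which one member ranks the other below a deleted agent. By the first fact, this leaves the set of stable matchings unchanged, and they are now perfect. Next, append the missing agents to the end of each list. An appended pair cannot block any of these matchings, and by the second fact it cannot belong to a stable matching.

The completed instance therefore has the same stable matchings. We keep the original costs and give appended pairs cost zero. What remains of the graph of acceptable pairs is a market graph for this instance.
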